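\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\hat\varphi}
\newcommand{\pmax}{\hat\varphi^{+}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\aut}{aut}

\title{A short analysis of the hypergraph removal process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a strictly $k$-balanced $k$-uniform hypergraph $\cF$ of $k$-density $\rho$, and
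delete uniformly random copies of $\cF$ from an $n$-vertex hypergraph $\cH$ until none
is left. Joos and K\"uhn proved that with high probability $n^{k-1/\rho\pm o(1)}$ edges
survive if $\cH$ is pseudorandom and not too sparse. We give a short self-contained
proof, with a weaker pseudorandomness assumption and a smaller failure probability.
Their system of self-correcting random variables is replaced by one application of
Freedman's inequality and a deterministic bound for a triangular linear recursion.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq2$ and let $\cF$ and $\cH$ be $k$-uniform hypergraphs, or \emph{$k$-graphs}.
In each step of the \emph{$\cF$-removal process} on $\cH$, one of the copies of $\cF$
that are still present is selected uniformly at random and its edges are deleted. We
write $R(\cH,\cF)$ for the number of edges present once there is no copy to select.
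Bollob\'as and Erd\H{o}s proposed this process, for complete $\cH$, in 1990.

A $k$-graph $\cF$ with at least two edges has \emph{$k$-density}
$\rho=(e(\cF)-1)/(v(\cF)-k)$. It is \emph{$k$-balanced} if no subgraph with at least two
edges has larger $k$-density. It is \emph{strictly $k$-balanced} if $e(\cF)\geq3$ and
every proper subgraph with at least two edges has smaller $k$-density. Cliques on more
than $k$ vertices are examples. Bohman, Frieze and Lubetzky~\cite{BFL} found the exponent
of $R(K_n,K_3)$, and Joos and K\"uhn settled the general case.

\begin{theorem}[{\cite[Theorem~1.2]{JK}}]\label{thm:complete}
Let $\cF$ be a strictly $k$-balanced $k$-graph of $k$-density $\rho$, let $\eps>0$ and
let $n$ be sufficiently large. Then
$n^{k-1/\rho-\eps}\leq R(K_n^{(k)},\cF)\leq n^{k-1/\rho+\eps}$ with probability at least
$1-\exp(-(\log n)^{5/4})$.
\end{theorem}

Their main theorem allows a pseudorandom initial hypergraph, in the following sense. A
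\emph{template} $(\cA,I)$ consists of a $k$-graph $\cA$ and a set $I\subseteq V(\cA)$ of
roots. Edges inside $I$ are irrelevant for all that follows and may be deleted. If
$I\neq V(\cA)$, the template has \emph{density}
$\rho_{\cA,I}:=(e(\cA)-e(\cA[I]))/(v(\cA)-|I|)$, and it is \emph{strictly balanced} if
$\rho_{\cA[U],I}<\rho_{\cA,I}$ whenever $I\subsetneq U\subsetneq V(\cA)$. An
\emph{extension} of an injection $\psi\colon I\to V(\cH)$ is an injection
$\phi\colon V(\cA)\to V(\cH)$ that agrees with $\psi$ on $I$ and maps every edge not
contained in $I$ to an edge of $\cH$.

Suppose that $\cH$ has $n$ vertices and $\theta n^k/k!$ edges. Let $\Phi$ be the number
of extensions of $\psi$, and put
\[
 \ph:=n^{v(\cA)-|I|}\theta^{e(\cA)-e(\cA[I])},\qquad
 \zeta:=n^\delta(n\theta^\rho)^{-1/2},\qquad
 \omega:=(\log n)^{3(v(\cA)-|I|)/2}.
\]
Then $\cH$ is \emph{$(\eps,\delta,\rho)$-pseudorandom} if the following hold for every
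strictly balanced template with at most $1/\eps$ vertices and every $\psi$.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $\Phi=(1\pm\zeta)\ph$ if $\rho_{\cA,I}\leq\rho$.
\item\label{P2} $\Phi=(1\pm\zeta^\delta)\ph$ if $\ph\geq\zeta^{-\delta^{2/3}}$.
\item\label{P3} $\Phi=(1\pm\omega\ph^{-\delta^{1/2}})\ph$ if
$1\leq\ph\leq\zeta^{-\delta^{2/3}}$.
\item\label{P4} $\Phi\leq\omega$ if $\ph\leq1$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem~1.3]{JK}}]\label{thm:pseudorandom}
Let $\cF$ be a strictly $k$-balanced $k$-graph of $k$-density $\rho$. Let $\eps>0$ be
sufficiently small in terms of $\cF$, let $\delta>0$ be sufficiently small in terms of
$\eps$, and let $n$ be sufficiently large. Then every
$(\eps^{20},\delta,\rho)$-pseudorandom $k$-graph $\cH$ with $n$ vertices and at least
$n^{k-1/\rho+\eps^5}$ edges satisfies
\[
 n^{k-1/\rho-\eps}\leq R(\cH,\cF)\leq n^{k-1/\rho+\eps}
\]
with probability at least $1-\exp(-(\log n)^{5/4})$.
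\end{theorem}

In~\cite{JK}, the assumption that $\eps$ is small is made in the proof rather than in the
statement.\footnote{It cannot be omitted. For $\eps=0.99$, only templates with one vertex
are tested, so a balanced complete bipartite graph is pseudorandom. It violates the upper
bound when $\cF$ is a long odd cycle.} We deduce both theorems from the following
stronger result.

\begin{theorem}\label{thm:main}
Let $\cF$ be a $k$-balanced $k$-graph with $r\geq2$ edges and $k$-density $\rho$. Let
$\gamma>0$ be sufficiently small in terms of $\cF$, let $0<\eta\leq\gamma^7$ and let $n$
be sufficiently large. Let $\cH$ be a $k$-graph with $n$ vertices and $\theta n^k/k!$
edges, where $\theta\geq n^{-1/\rho+\gamma}$, such that
\begin{equation}\label{eq:hypothesis}
 |\Phi-\ph|\leq n^{-\eta}\ph+n^{\gamma^7}
\end{equation}
for every strictly balanced template with at most $\gamma^{-3}$ vertices and every
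$\psi$. Then, with probability at least $1-\exp(-n^{\eta/2})$, we have
$R(\cH,\cF)\leq n^{k-1/\rho+\gamma}$ and, if $\cF$ is strictly $k$-balanced, also
$R(\cH,\cF)\geq n^{k-1/\rho-4r\gamma}$.
\end{theorem}

The only results that we use without proof are the inequalities of Freedman and Azuma and
the Riesz--Thorin theorem.

\subsection{The history of the problem and the sources of the proof}

Spencer~\cite{S} and R\"odl and Thoma~\cite{RT} showed that triangle removal typically
leaves $o(n^2)$ edges, and Grable~\cite{G} saved a power of $n$. Bennett and
Bohman~\cite{BB} analysed random greedy matchings in general hypergraphs by following
the degrees. This reaches a natural barrier, which lies above the true exponent. The
proofs in~\cite{BFL,JK} pass the barrier by following large families of further counts,
called ladders and chains, with the critical interval method. In~\cite{JK} the family is
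defined as a closure under several transformations, its members are grouped into
branching families, and each group receives its own error parameter.

Recently, the leading constant for complete $\cH$ was determined by OpenAI~\cite{O} for
triangles and by Keevash~\cite{K} for every strictly $k$-balanced $\cF$. Both papers
freeze the hypergraph shortly before termination and take its properties from the earlier
analysis, so they do not replace that analysis. Their methods are nevertheless the
closest to ours. Both linearise the survival equations on the frozen hypergraph and show
that errors grow at most polylogarithmically. The route that we take in
Section~\ref{sec:chains}, from counts of chains to an $\ell^2$ bound and then by
interpolation to an $\ell^q$ bound, is that of Keevash~\cite[Section~2.5]{K}, who treats
general $\cF$ in~\cite[Section~7]{K}. Long chains of cliques, together with an induction
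over the sizes of subsets of edges, also appear in the work of Joos and Smith~\cite{JS} on
fractional decompositions. We therefore claim no novelty for the operator estimates on a
single hypergraph. Our contribution is to run such a stability argument along the
\emph{changing} hypergraph from the first step, so that it produces the counts on which
it relies.

The division into two phases, and the use of crude extension bounds to control one-step
changes, follow~\cite{BFL,JK}. Our lower bound is the isolation argument
of~\cite[Section~6]{BFL} combined with the count of short cycles from~\cite{JK}. We
shorten it by expressing it through two supermartingales.

\section{Outline of the proof}

Let $x_i(e)$ be the relative deviation from the average of the number of copies of $\cF$
that contain the edge $e$ after $i$ steps. While $x_i$ is uniformly small, all edges are
deleted at nearly the same rate, and all extension counts behave as predicted. The problem
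is the influence of $x_i$ on itself. Up to noise, quadratic terms and additive constants,
\[
 x_{i+1}=x_i-h_iT_ix_i ,
\]
where $\sum_ih_i=O(\log n)$ and $T_i$ is a non-negative matrix with row sums $e(\cF)-1$.
Using only the row sums would lose a power of $n$.

To see why the actual loss is smaller, let $\cF$ be a triangle. Then $T_iz(uv)$ is the
average of $z(uw)+z(vw)$ over the triangles $uvw$. We expect it to be close to
$a(u)+a(v)$, where $a(u)$ is the average of $z$ over the edges at $u$. If $z$ itself has
the form $z(uv)=a(u)+a(v)$, then we expect $T_iz$ to be close to $z$ plus a constant. So
modulo constants, $T_i$ is nearly triangular with diagonal entries $0$ and $1$. As these
are non-negative, the recursion amplifies errors only by a power of $\log n$. For general
$\cF$ the same happens, with one level for each relevant size of a subset of an edge.

These approximations fail in the maximum norm, but they hold in $\ell^q$ for
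$q=\sqrt{\log n}$. We do not normalise this norm by the number of edges. It is then still
within a factor $n^{o(1)}$ of the maximum norm, and deleting edges can only decrease it.
Deleting edges also preserves the levels. Hence the argument is deterministic, and it does
not matter how $T_i$ depends on the past.

This controls the process until every edge is in about $n^{(r-1)\gamma}$ copies, which
gives the upper bound. From then on, few copies lie on short cycles of copies. By
convexity, the average number of copies at an edge falls to about $1$ while many edges
remain. At that time many edges are in no copy, or many copies share no edge with another
copy. The second outcome is unlikely without the first.

\section{Organization and notation}

Section~\ref{sec:process} fixes the setup and states our result on the first phase.
Section~\ref{sec:templates} contains the probabilistic part of its proof,
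Sections~\ref{sec:chains} and~\ref{sec:stability} contain the deterministic part, and
Section~\ref{sec:first} combines them. Sections~\ref{sec:cycles} and~\ref{sec:isolation}
treat the second phase. The theorems above are deduced in Section~\ref{sec:proofs}.

We identify a hypergraph with its edge set when convenient. We write $a=b\pm c$ for
$|a-b|\leq c$, and $\avg$ for a uniform average. The expectation conditioned on the first
$i$ steps is $\Ex_i$. For a matrix $M$, the operator norm from $\ell^q$ to $\ell^q$ is
$\|M\|_q$. Asymptotic notation refers to $n\to\infty$ with $\cF$, $\gamma$ and $\eta$
fixed, and is uniform in everything else.

\section{Removal process and trajectories}\label{sec:process}

Until the end of Section~\ref{sec:cycles}, we work in the setting of
Theorem~\ref{thm:main}, and all templates have at most $\gamma^{-3}$ vertices. Put
\[
 m:=v(\cF),\qquad \alpha:=k-1/\rho,\qquad \xi:=n^{-\eta},\qquad \Lambda:=n^{\gamma^6}.
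\]
Being $k$-balanced, $\cF$ has no isolated vertices. Two distinct edges $f,f'$ of $\cF$
form a subgraph of $k$-density $1/(k-|f\cap f'|)$, so
\begin{equation}\label{eq:alpha}
 0\leq|f\cap f'|\leq\alpha .
\end{equation}

Let $\cH_i$ be the hypergraph after $i$ steps; it stays constant after termination. Put
\[
 N_i:=e(\cH)-ri,\qquad p_i:=k!\,N_i/n^k,\qquad h_i:=r/N_i,
\]
and let $i^\star$ be the largest $i$ with $p_i\geq n^{-1/\rho+\gamma}$. For
$i\leq i^\star$ we have $p_{i+1}=(1-h_i)p_i$ and
\begin{equation}\label{eq:basic}
 h_i=O(n^{-\gamma}),\qquad \sum_{l<i}h_l\leq\log\frac{p_0}{p_i}\leq k\log n,\qquad
 np_i^{\rho+\gamma^2}\geq n^{\gamma^2}.
\end{equation}
For a template $(\cA,I)$ and an injection $\psi\colon I\to V(\cH)$, let
$\Phi_{\cA,\psi}(i)$ be the number of extensions of $\psi$ in $\cH_i$, and let
\[
 \ph_{\cA,I}(i):=n^{v(\cA)-|I|}p_i^{e(\cA)-e(\cA[I])},\qquad
 \pmax_{\cA,I}(i):=\max_{I\subseteq U\subseteq V(\cA)}\ph_{\cA,U}(i).
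\]
We omit $i$ when it is clear. Call $(\cA,I)$ \emph{light} if
$\rho_{\cA[U],I}\leq\rho+\gamma^2$ whenever $I\subsetneq U\subseteq V(\cA)$. Call step
$i\leq i^\star$ \emph{typical} if for all $(\cA,I)$ and $\psi$,
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} $\Phi_{\cA,\psi}(i)\leq\Lambda^{v(\cA)-|I|}\pmax_{\cA,I}(i)$, and
\item\label{T2} $\Phi_{\cA,\psi}(i)=(1\pm\xi^{1/2})\ph_{\cA,I}(i)$ if $(\cA,I)$ is light.
\end{enumerate}
Let $\tau$ be the first step that is not typical, with $\tau:=i^\star+1$ if there is none.

\begin{theorem}\label{thm:first}
With probability at least $1-\exp(-n^{2\eta/3})$, we have $\tau>i^\star$.
\end{theorem}

\section{Template embeddings}\label{sec:templates}

\subsection{Auxiliary results}

A \emph{face} is an edge of $\cF$, or a subset of an edge of $\cF$ of size at most
$\alpha$. By~\eqref{eq:alpha}, the intersection of two faces is a face.

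\begin{lemma}\label{lem:face}
If $I$ is a face and $U\subseteq V(\cF)$, then at most $\rho|U\setminus I|$ edges of
$\cF[U]$ are not contained in $I$. In particular, $(\cF,I)$ is light.
\end{lemma}

\begin{proof}
If $I$ is an edge, apply $k$-balancedness to $\cF[U\cup I]$. Otherwise take an edge
$f\supseteq I$. By the first case, $\cF[U]$ has at most $\rho|U\setminus f|$ edges other
than $f$. If $f\subseteq U$, the edge $f$ is accounted for by $1\leq\rho|f\setminus I|$.
\end{proof}

The next proof uses the usual decomposition into strictly balanced steps, as
in~\cite{BK,JK}.

\begin{lemma}\label{lem:initial}
For all $(\cA,I)$ and $\psi$ we have
$\Phi_{\cA,\psi}(0)\leq(\Lambda/2)^{v(\cA)-|I|}\pmax_{\cA,I}(0)$. If $(\cA,I)$ is light,
then $\Phi_{\cA,\psi}(0)=(1+O(\xi))\ph_{\cA,I}(0)$. In particular, $\tau\geq1$.
\end{lemma}

\begin{proof}
Define $I=U_0\subsetneq\dots\subsetneq U_t=V(\cA)$ by choosing $U_j$ to maximise
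$\rho_j:=\rho_{\cA[U_j],U_{j-1}}$ and, subject to this, to be minimal. Each
$(\cA[U_j],U_{j-1})$ is strictly balanced. Also $\rho_{j+1}\leq\rho_j$, since otherwise
$U_{j+1}$ would have been a better choice than $U_j$. We build an extension in $t$ stages
and apply~\eqref{eq:hypothesis} in each. The prediction for stage $j$ is
$\ph_j:=(n\theta^{\rho_j})^{|U_j\setminus U_{j-1}|}$, and there are at most
$(\Lambda/2)\max\{1,\ph_j\}$ choices. The indices with $\ph_j<1$ form an initial segment
$1,\dots,s$, where possibly $s=0$. Hence $\prod_j\max\{1,\ph_j\}=\ph_{\cA,U_s}(0)$, which
gives the first claim. If $(\cA,I)$ is light, then $\rho_j\leq\rho_1\leq\rho+\gamma^2$.
So $\ph_j\geq n^{\gamma^2}$ by~\eqref{eq:basic}, and stage $j$ offers $(1\pm2\xi)\ph_j$
choices.
\end{proof}

An extension $\phi$ \emph{uses} the edges $\phi(f)$ with $f\in\cA\setminus\cA[I]$. We say
that $(\cA,\psi)$ is \emph{spread} at step $i$ if $\Phi_{\cA,\psi}(i)>0$ and no edge is
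used by more than $\xi^3\Phi_{\cA,\psi}(i)$ extensions of $\psi$ in $\cH_i$.

\begin{lemma}\label{lem:spread}
Let $i<\tau$. If $(\cA,I)$ is light, or if
$\Phi_{\cA,\psi}(i)\geq\frac12\Lambda^{v(\cA)-|I|}\pmax_{\cA,I}(i)$, then $(\cA,\psi)$ is
spread at step $i$.
\end{lemma}

\begin{proof}
An extension that uses a given edge extends one of $O(1)$ injections defined on sets
$I\cup f\supsetneq I$. By~\ref{T1}, the number of such extensions is
\[
 O(\Lambda^{v(\cA)-|I|-1})\max_{U\supsetneq I}\ph_{\cA,U}.
\]
In the second case this is $O(\Phi_{\cA,\psi}/\Lambda)$. In the first case,
$\ph_{\cA,U}=\ph_{\cA,I}/\ph_{\cA[U],I}\leq n^{-\gamma^2}\ph_{\cA,I}$ by~\eqref{eq:basic},
so it is $O(n^{\gamma^3-\gamma^2}\Phi_{\cA,\psi})$ by~\ref{T2}. Both bounds suffice, as
$\xi^3\geq n^{-3\gamma^7}$.
\end{proof}

\subsection{Concentration}

Let $i<\tau$. The number of copies of $\cF$ in $\cH_i$ that contain $e\in\cH_i$ is
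\begin{equation}\label{eq:degree}
 d_i(e)=\frac{r\,k!}{\aut(\cF)}\avg_{f\in\cF}\ \avg_{\psi\colon f\to e}\Phi_{\cF,\psi}(i).
\end{equation}
Here and below, $\psi\colon f\to e$ ranges over bijections. By Lemma~\ref{lem:face}
and~\ref{T2}, each $\Phi_{\cF,\psi}(i)$ is $(1\pm\xi^{1/2})D_i$, where
$D_i:=n^{m-k}p_i^{r-1}$. By induction, it follows that $e(\cH_i)=N_i$ and that the process
has not terminated. Let
\[
 x_i(e):=\frac{d_i(e)}{\avg_{e'\in\cH_i}d_i(e')}-1=O(\xi^{1/2}).
\]
The next step deletes $e$ with probability exactly $h_i(1+x_i(e))$. The pairs $(\cF,\psi)$
in~\eqref{eq:degree} are spread, so at most $\xi^3d_i(e)$ copies contain both $e$ and
another given edge. Thus two given edges are both deleted with probability $O(\xi^3h_i)$.
If $\Phi_{\cA,\psi}(i)>0$, put
\[
 y_{\cA,\psi}(i):=\avg_{\phi}\sum_{f\in\cA\setminus\cA[I]}x_i(\phi(f)),
\]
where $\phi$ ranges over the extensions of $\psi$ in $\cH_i$.

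\begin{lemma}[Freedman's inequality~\cite{F}]\label{lem:freedman}
Let $M_0=0,M_1,\dots$ be a martingale whose increments are at most $b$ in absolute value
and have conditional variances that always sum to at most $w$. Then for $t>0$, the
probability that $|M_i|\geq t$ for some $i$ is at most $2\exp(-t^2/(2w+2bt))$.
\end{lemma}

\begin{lemma}\label{lem:concentration}
There is an event $\cE$ of probability at least $1-\exp(-n^{2\eta/3})$ on which the
following holds. If $0\leq i\leq j\leq\min\{\tau,i^\star\}$ and $(\cA,\psi)$ is spread at
steps $i,\dots,j-1$, then
\[
 \frac{\Phi_{\cA,\psi}(j)}{\ph_{\cA,I}(j)}
 =\frac{\Phi_{\cA,\psi}(i)}{\ph_{\cA,I}(i)}
 \exp\Bigl(-\sum_{i\leq l<j}h_l\,y_{\cA,\psi}(l)+O(\xi)\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $(\cA,I)$ and $\psi$, and let $a:=e(\cA)-e(\cA[I])$. For $l<i^\star$, set
$Y_l:=1-\Phi_{\cA,\psi}(l+1)/\Phi_{\cA,\psi}(l)$ if $l<\tau$ and $(\cA,\psi)$ is spread at
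step $l$, and set $Y_l:=0$ otherwise. Then $0\leq Y_l\leq r\xi^3$. In the first case,
$\Ex_lY_l$ is the probability that a uniformly random extension loses one of the $a$ edges
it uses. By inclusion--exclusion,
\[
 \Ex_lY_l=h_l\bigl(a+y_{\cA,\psi}(l)+O(\xi^3)\bigr).
\]
In particular, $\sum_l\Ex_lY_l^2\leq r\xi^3\sum_l\Ex_lY_l=O(\xi^3\log n)$. By
Lemma~\ref{lem:freedman}, all partial sums of $Y_l-\Ex_lY_l$ are at most $\xi$ in absolute
value, except with probability $\exp(-\Omega(n^\eta/\log n))$. Let $\cE$ be the event that
this holds for all $(\cA,I)$ and $\psi$. Up to isomorphism there are $n^{O(1)}$ choices,
so $\cE$ has the required probability.

On $\cE$, with all sums over $i\leq l<j$, we have $\sum Y_l=O(\log n)$ and hence
\[
 \log\frac{\Phi_{\cA,\psi}(j)}{\Phi_{\cA,\psi}(i)}=-(1+O(\xi^3))\sum Y_l
 =-\sum h_l\bigl(a+y_{\cA,\psi}(l)\bigr)+O(\xi).
\]
Finally, $\log(\ph_{\cA,I}(j)/\ph_{\cA,I}(i))=a\sum\log(1-h_l)=-a\sum h_l+O(\xi)$
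by~\eqref{eq:basic}.
\end{proof}

\subsection{The recursion for the degrees}

For $i<\tau$ and $z\colon\cH_i\to\mathbb R$, define $T_iz\colon\cH_i\to\mathbb R$ by
\[
 T_iz(e):=\avg_{f\in\cF}\ \avg_{\psi\colon f\to e}\ \avg_{\phi}
 \sum_{f'\in\cF\setminus\{f\}}z(\phi(f')),
\]
where $\phi$ ranges over the extensions of $\psi$ in $\cH_i$ for the template $(\cF,f)$.
This operator is linear and maps constant functions to constant functions.

\begin{lemma}\label{lem:recursion}
Suppose that $\cE$ occurs. For each $i<\tau$ there are a number $c_i$ and a function $b_i$
with $\max|b_i|=O(\xi)$ such that on $\cH_i$,
\begin{equation}\label{eq:recursion}
 x_i=c_i+b_i-\sum_{l<i}h_lT_lx_l .
\end{equation}
\end{lemma}

\begin{proof}
Let $e\in\cH_i$, $f\in\cF$ and $\psi\colon f\to e$. Since
$\Phi_{\cF,\psi}(i)/D_i=1\pm\xi^{1/2}$, Lemmas~\ref{lem:initial}, \ref{lem:spread}
and~\ref{lem:concentration} give
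\[
 \frac{\Phi_{\cF,\psi}(i)}{D_i}=1+\log\frac{\Phi_{\cF,\psi}(i)}{D_i}+O(\xi)
 =1-\sum_{l<i}h_l\,y_{\cF,\psi}(l)+O(\xi).
\]
Let $s(e)$ be the average of the left side over $f$ and $\psi$, so that
$s(e)=1-\sum_{l<i}h_lT_lx_l(e)+O(\xi)$. Let $\bar s$ be the mean of $s$ on $\cH_i$. Both
$s(e)$ and $\bar s$ are $1\pm\xi^{1/2}$, so~\eqref{eq:degree} yields
$x_i(e)=(s(e)-\bar s)/\bar s=s(e)-\bar s+O(\xi)$.
\end{proof}

\section{Chains}\label{sec:chains}

Fix $i<\tau$ and let $\cX$ be the set of all embeddings of $\cF$ into $\cH_i$. For a face
$I$ and $u\colon\cX\to\mathbb R$, let $P_Iu(\phi)$ be the average of $u$ over the elements
of $\cX$ that agree with $\phi$ on $I$. By Lemma~\ref{lem:face} and~\ref{T2}, there are
$(1\pm\xi^{1/2})\ph_{\cF,I}$ such elements. The matrix $P_I$ is stochastic, it is an
orthogonal projection, and $P_KP_I=P_IP_K=P_K$ if $K\subseteq I$. The aim of this section
is to show that $P_IP_J$ is close to $P_{I\cap J}$.

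Fix faces $I$ and $J$, and put $K:=I\cap J$, $\ell:=\lceil\rho m/\gamma^2\rceil+1$ and
$L:=2\ell+1$. Let $I_t:=I$ for odd $t$ and $I_t:=J$ for even $t$. Take disjoint copies
$\cF_0,\dots,\cF_L$ of $\cF$. For $1\leq t\leq L$, identify each vertex of $I_t$ in
$\cF_t$ with the corresponding vertex of $\cF_{t-1}$. We call the resulting $k$-graph
$\cC$ a \emph{chain}, and write $V_t$ for the vertex set of $\cF_t$ in $\cC$. Note that
$v(\cC)\leq m(L+1)\leq\gamma^{-3}$.

The vertices of $K$ lie in every $V_t$. Every other vertex lies in a single $V_t$ or in two
consecutive ones. The natural map $\cC\to\cF$ sends edges to edges, so $\cC[V_t]=\cF_t$.
Each $V_t$ meets $V_0\cup V_L$ in a subset of $V_0$ or of $V_L$. Therefore
$\cB:=\cC[V_0\cup V_L]$ consists of $\cF_0$ and $\cF_L$, glued along $K$, and
\begin{equation}\label{eq:product}
 \ph_{\cF,K}\cdot\ph_{\cC,V_0\cup V_L}=\ph_{\cC,V_0}=\prod_{t=1}^L\ph_{\cF,I_t}.
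\end{equation}

\begin{lemma}\label{lem:chain}
The templates $(\cB,V_0)$ and $(\cC,V_0\cup V_L)$ are light.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:face}, as $K$ is a face. For the second, let
$W\subseteq V(\cC)\setminus(V_0\cup V_L)$ and $U:=V_0\cup V_L\cup W$, and let $a$ be the
number of edges of $\cC[U]$ outside $\cB$. By Lemma~\ref{lem:face}, at most
$\rho|(U\cap V_t)\setminus V_{t-1}|$ edges of $\cF_t\setminus\cF_{t-1}$ lie in $U$, and the
same holds with $t-1$ and $t$ exchanged. Summing over $t$ gives $a\leq\rho(|W|+m)$. This is
at most $(\rho+\gamma^2)|W|$ if $|W|\geq\rho m/\gamma^2$.

Otherwise $2|W|<L-3$, so $W$ misses some $V_t$ with $2\leq t\leq L-2$. Summing from both
ends of the chain towards $t$ gives
\[
 a\leq\rho|W\cap(V_1\cup\dots\cup V_t)|+\rho|W\cap(V_t\cup\dots\cup V_{L-1})|=\rho|W|.
 \qedhere
\]
\end{proof}

\begin{lemma}[{Riesz--Thorin, see~\cite[Theorem~1.1.1]{BL}}]\label{lem:riesz}
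Every real square matrix $M$ satisfies $\|M\|_q\leq\|M\|_2^{2/q}\|M\|_\infty^{1-2/q}$ for
$2\leq q<\infty$.
\end{lemma}

From now on, $q:=\sqrt{\log n}$ and $\mu:=(\log n)^{-k-1}$.

\begin{lemma}\label{lem:mixing}
We have $\|P_IP_J-P_K\|_q\leq\mu$.
\end{lemma}

\begin{proof}
Let $M:=P_{I_1}\cdots P_{I_L}$ and fix $\phi\in\cX$. Consider those $\phi'\in\cX$ that
agree with $\phi$ on $K$ and whose image meets that of $\phi$ only in $\phi(K)$. Since
$(\cB,V_0)$ is light, there are $(1\pm\xi^{1/2})\ph_{\cF,K}$ of them. For each of them,
$\phi$ and $\phi'$ together define an injection on $V_0\cup V_L$, which has
$(1\pm\xi^{1/2})\ph_{\cC,V_0\cup V_L}$ extensions to $\cC$. These give distinct sequences
$\phi=\phi_0,\dots,\phi_L=\phi'$ in $\cX$ in which $\phi_{t-1}$ and $\phi_t$ agree on
$I_t$. Each such sequence contributes $(1+O(\xi^{1/2}))/\prod_t\ph_{\cF,I_t}$ to
$M(\phi,\phi')$. By~\eqref{eq:product},
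\[
 \min\{M(\phi,\phi'),P_K(\phi,\phi')\}\geq(1-O(\xi^{1/2}))/\ph_{\cF,K}.
\]
So the rows of $M$ and $P_K$ indexed by $\phi$ are probability vectors with common mass
$1-O(\xi^{1/2})$. This shows that $\|M-P_K\|_\infty=O(\xi^{1/2})$.

For $\Gamma:=P_IP_J-P_K$, we have $\Gamma\Gamma^{\mathsf T}=P_IP_JP_I-P_K$ and
$(\Gamma\Gamma^{\mathsf T})^\ell=M-P_K$. Hence $\|\Gamma\|_2^{2\ell}$ is an eigenvalue of
$M-P_K$, and so it is $O(\xi^{1/2})$. As $\|\Gamma\|_\infty\leq2$, Lemma~\ref{lem:riesz}
gives $\|\Gamma\|_q=O(\xi^{1/(2\ell q)})=\exp(-\Omega(\sqrt{\log n}))\leq\mu$.
\end{proof}

\section{Stability}\label{sec:stability}

\subsection{Triangular form}

A \emph{level} is an integer $j$ with $0\leq j\leq\alpha$ or $j=k$. A \emph{function of
level $j$} is a real function $g$ on the $j$-subsets of $V(\cH)$. Functions on $\cH_i$ are
regarded as functions of level $k$ by extending them by zero. For $g$ of level $j$ and a
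$k$-set $e$, put
\[
 g\up(e):=\avg_{S\in\binom ej}g(S),\qquad
 \|g\|_{(i)}:=\Bigl(\sum_{e\in\cH_i}\ \avg_{S\in\binom ej}|g(S)|^q\Bigr)^{1/q}.
\]
This is a seminorm, and
\begin{equation}\label{eq:norm}
 \|g\|_{(i+1)}\leq\|g\|_{(i)},\qquad
 \max_{e\in\cH_i}|g\up(e)|\leq\|g\|_{(i)}\leq n^{k/q}\max|g|.
\end{equation}

\begin{lemma}\label{lem:triangular}
There are constants $\lambda_j\in[0,r]$, depending only on $\cF$ and with $\lambda_k=0$,
such that the following holds. If $i<\tau$ and $g$ has level $j$, then on $\cH_i$,
\[
 T_ig\up=\lambda_jg\up+\sum_{\text{levels }j'<j}g_{j'}\up+w,
\]
where $g_{j'}$ has level $j'$, $\|g_{j'}\|_{(i)}\leq2r\|g\|_{(i)}$, and $w$ has level $k$
with $\|w\|_{(i)}\leq2r\mu\|g\|_{(i)}$.
\end{lemma}

\begin{proof}
Scale the $\ell^q$ norm on $\cX$ so that
$\|u\|^q=\sum_{\phi\in\cX}|u(\phi)|^q/(k!\,D_i)$. Suppose that $u(\phi)$ depends only on
the restriction of $\phi$ to an edge $f$. Every bijection $\psi\colon f\to e\in\cH_i$ has
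$(1\pm\xi^{1/2})D_i$ extensions, so $u(\psi)$ is well defined and
\begin{equation}\label{eq:compare}
 \|u\|^q=(1\pm\xi^{1/2})\sum_{e\in\cH_i}\ \avg_{\psi\colon f\to e}|u(\psi)|^q.
\end{equation}
Put $\Sigma_fu(e):=\avg_{\psi\colon f\to e}u(\psi)$. If $u$ depends only on the restriction
to a face $K\subseteq f$, then
\begin{equation}\label{eq:descend}
 \Sigma_fu=\tilde u\up\quad\text{for some $\tilde u$ of level $|K|$ with }
 \|\tilde u\|_{(i)}\leq\sqrt2\,\|u\|.
\end{equation}
Indeed, let $\tilde u(S)$ be the average of $u$ over the bijections $K\to S$ if $S$ lies in
an edge of $\cH_i$, and $0$ otherwise. The bound follows from Jensen's inequality
and~\eqref{eq:compare}.

Every $j$-subset $J$ of an edge of $\cF$ is a face. Let $u_J(\phi):=g(\phi(J))$. Then
$P_Ju_J=u_J$, and $\|u_J\|\leq\sqrt2\,\|g\|_{(i)}$ by~\eqref{eq:compare}. By the definition
of $T_i$,
\[
 T_ig\up=\avg_{f\in\cF}\sum_{f'\neq f}\ \avg_{J\in\binom{f'}j}\Sigma_fP_fu_J .
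\]
The weights in this combination are non-negative and sum to $r-1$. If $J\subseteq f$, then
$\Sigma_fP_fu_J=g\up$. Let $\lambda_j$ be the total weight of these terms; there are none
if $j=k$. In every other term, $K:=f\cap J$ is a face with $|K|<j$, and
\[
 P_fu_J=P_Ku_J+(P_fP_J-P_K)u_J .
\]
The first summand depends only on the restriction to $K$ and has norm at most $\|u_J\|$.
The second depends only on the restriction to $f$ and has norm at most $\mu\|u_J\|$ by
Lemma~\ref{lem:mixing}. Apply~\eqref{eq:descend} to both. We collect the first summands in
the functions $g_{|K|}$ and the second summands in $w$.
\end{proof}

\subsection{Solving the recursion}

\begin{lemma}\label{lem:stability}
If $\cE$ occurs, then $|x_i(e)|\leq n^{o(1)}\xi$ for all $i<\tau$ and $e\in\cH_i$.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality up to an additive constant, and let $j$ and $j'$ range over the
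positive levels. By induction on $i<\tau$, we define functions $g_{i,j}$ of level $j$ such
that $x_i\equiv\sum_jg_{i,j}\up$ on $\cH_i$. Suppose that this has been done for all $l<i$.
Functions of level $0$ are constant, so Lemma~\ref{lem:triangular} gives
\[
 T_lx_l\equiv w_l+\sum_{j<k}(\lambda_jg_{l,j}+v_{l,j})\up\quad\text{on }\cH_l,
\]
where $v_{l,j}$ has level $j$ and
\[
 \|v_{l,j}\|_{(l)}\leq2r\sum_{j'>j}\|g_{l,j'}\|_{(l)},\qquad
 \|w_l\|_{(l)}\leq2r\mu\sum_j\|g_{l,j}\|_{(l)}.
\]
Since $\cH_i\subseteq\cH_l$, the recursion~\eqref{eq:recursion} shows that we may take
\[
 g_{i,k}:=b_i-\sum_{l<i}h_lw_l,\qquad
 g_{i,j}:=-\sum_{l<i}h_l(\lambda_jg_{l,j}+v_{l,j})\quad(j<k).
\]

For $j<k$ we have $g_{0,j}=0$ and $g_{i+1,j}=(1-h_i\lambda_j)g_{i,j}-h_iv_{i,j}$. As
$0\leq h_i\lambda_j\leq1$, it follows from~\eqref{eq:norm} that
\[
 \|g_{i+1,j}\|_{(i+1)}\leq\|g_{i,j}\|_{(i)}+h_i\|v_{i,j}\|_{(i)}.
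\]
Put $G_j:=\max_{i<\tau}\|g_{i,j}\|_{(i)}$, $G:=\sum_jG_j$ and $\kappa:=2rk\log n$.
By~\eqref{eq:basic} and~\eqref{eq:norm},
\[
 G_j\leq\kappa\sum_{j'>j}G_{j'}\quad(j<k),\qquad G_k\leq O(n^{k/q}\xi)+\kappa\mu G.
\]
The first inequalities give $G\leq(1+\kappa)^{k-1}G_k$. Since $(1+\kappa)^k\mu=o(1)$, the
last one then gives $G=O(\kappa^kn^{k/q}\xi)\leq n^{o(1)}\xi$. By~\eqref{eq:norm}, $x_i$ is
within $G$ of a constant on $\cH_i$. Its mean is zero, so $|x_i|\leq2G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:first}}\label{sec:first}

Suppose that $\cE$ occurs and that $\tau\leq i^\star$. We obtain a contradiction by showing
that step $\tau$ is typical. Fix $(\cA,I)$ and $\psi$, and drop them from the notation. By
Lemma~\ref{lem:stability} and~\eqref{eq:basic}, the exponential factor in
Lemma~\ref{lem:concentration} is always $1\pm\xi^{2/3}$.

If $(\cA,I)$ is light, then $(\cA,\psi)$ is spread at all steps before $\tau$. With
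Lemma~\ref{lem:initial}, we get $\Phi(\tau)=(1+O(\xi^{2/3}))\ph(\tau)$, which
gives~\ref{T2}.

For~\ref{T1}, let $v:=v(\cA)-|I|$ and $a:=e(\cA)-e(\cA[I])$. The case $v=0$ is trivial.
Otherwise, by Lemma~\ref{lem:initial}, there is a last step $i\leq\tau$ with
$\Phi(i)\leq\frac12\Lambda^v\pmax(i)$, and we may assume that $i<\tau$. By
Lemma~\ref{lem:spread}, $(\cA,\psi)$ is spread at steps $i+1,\dots,\tau-1$. Since
$\Phi(i+1)\leq\Phi(i)$ and $p_{i+1}=(1-o(1))p_i$,
\[
 \Phi(\tau)\leq(1+o(1))\Bigl(\frac{p_\tau}{p_i}\Bigr)^a\Phi(i)
 \leq\Lambda^v\Bigl(\frac{p_\tau}{p_i}\Bigr)^a\pmax(i)\leq\Lambda^v\pmax(\tau).
\]
The last inequality holds because the exponent of $p_i$ in each $\ph_{\cA,U}(i)$ with
$U\supseteq I$ is at most $a$. \qed

\section{Short cycles of copies}\label{sec:cycles}

In a hypergraph, a \emph{cycle} of length $\ell\geq2$ consists of distinct edges
$E_1,\dots,E_\ell$ and distinct vertices $u_1,\dots,u_\ell$ with $u_t\in E_t\cap E_{t+1}$,
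where $E_{\ell+1}:=E_1$. An edge is \emph{bad} if it belongs to a cycle of length at most
$4$, and \emph{good} otherwise.

Suppose that $\cF$ is strictly $k$-balanced and that $\tau>i^\star$. Let $\cK$ be the
$r$-graph whose vertices are the edges of $\cH_{i^\star}$ and whose edges are the copies of
$\cF$ in $\cH_{i^\star}$. Put $N:=N_{i^\star}\geq n^\alpha$ and $\Delta:=n^{r\gamma}$.

\begin{lemma}\label{lem:cycles}
We have $\alpha\geq1/(r-1)$, and $\cK$ has at most $N/\Delta^4$ bad edges.
\end{lemma}

\begin{proof}
For a $k$-graph $\cB$, let $\sigma(\cB):=v(\cB)-e(\cB)/\rho$. This is an integer multiple
of $1/(r-1)$, and $\sigma(\cF)=\alpha$. By strict $k$-balancedness, every
$\cB\subseteq\cF$ with an edge has $\sigma(\cB)\geq\alpha$, and the inequality is strict if
$2\leq e(\cB)<r$. The union of two edges gives $\alpha<2\alpha$, which proves the first
claim. For any $\cB$ and any copy $\cF'$ of $\cF$,
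\[
 \sigma(\cB\cup\cF')=\sigma(\cB)+\alpha-\sigma(\cB\cap\cF').
\]
So adding a copy that has an edge in $\cB$ does not increase $\sigma$. If the copy has
between $2$ and $r-1$ edges in $\cB$, then $\sigma$ drops by at least $1/(r-1)$.

Let $\cS$ be the union of the copies in a cycle of $\cK$ of length at most $4$. Let
$\cF_1,\dots,\cF_\ell$ be a shortest cycle formed by some of these copies. If $\ell=2$,
then $\cF_2$ has between $2$ and $r-1$ edges in $\cF_1$. If $\ell\geq3$, then by minimality
consecutive copies share exactly one edge and other pairs share none, so $\cF_\ell$ has
exactly two edges in $\cF_1\cup\dots\cup\cF_{\ell-1}$. Start from $\cF_1$, add
$\cF_2,\dots,\cF_\ell$, and then add the remaining copies so that each shares an edge with
an earlier one. This shows that $\sigma(\cS)\leq\alpha-1/(r-1)$.

Let $U\subseteq V(\cS)$. If $\cS[U]$ has no edge, then $\sigma(\cS[U])\geq0$. Otherwise we
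can build $\cS$ from $\cS[U]$ by adding copies in the same way, so
$\sigma(\cS)\leq\sigma(\cS[U])$. In both cases
$\sigma(\cS)-\sigma(\cS[U])\leq\alpha-1/(r-1)$. As
$p_{i^\star}=(1+o(1))n^{-1/\rho+\gamma}$ and $e(\cS)\leq4r$, it follows from~\ref{T1} that
the number of embeddings of $\cS$ into $\cH_{i^\star}$ is at most
\[
 \Lambda^{4m}\pmax_{\cS,\emptyset}(i^\star)
 =O\bigl(\Lambda^{4m}n^{\alpha-1/(r-1)+4r\gamma}\bigr)=o(N/\Delta^4).
\]
There are $O(1)$ isomorphism types of $\cS$, and each contains $O(1)$ copies of $\cF$.
\end{proof}

\section{The isolation argument}\label{sec:isolation}

After step $i^\star$, the removal process is the \emph{random greedy matching process} on
$\cK$. This process repeatedly selects a uniformly random edge and deletes its vertices,
together with all edges that contain one of them.

\begin{lemma}[Azuma's inequality~\cite{A}]\label{lem:azuma}
If $M_0,\dots,M_N$ is a supermartingale whose increments are at most $b$ in absolute value
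and $t>0$, then $M_N\geq M_0+t$ with probability at most $\exp(-t^2/(2Nb^2))$.
\end{lemma}

\begin{lemma}\label{lem:isolation}
Let $r\geq3$, let $\Delta$ be sufficiently large in terms of $r$ and let
$N\geq\Delta^{21}$. Let $\cK$ be an $r$-graph on $N$ vertices with minimum degree at least
$2$ and at most $N/\Delta^4$ bad edges, in which every edge meets at most $\Delta$ edges,
itself included. Then, with probability at least $1-\exp(-N^{1/2})$, the random greedy
matching process leaves at least $N/\Delta^4$ vertices.
\end{lemma}

\begin{proof}
In this proof, steps are counted from the start of the matching process, implicit constants
depend only on $r$, and good and bad refer to the initial $r$-graph. After $i$ steps there
are $n_i:=N-ri$ vertices. Let $Q_i$ be the number of edges, $a_i:=rQ_i/n_i$ the average
degree and $Z_i$ the number of isolated vertices. Isolated vertices are never deleted. We
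write $d(u)$ for the current degree of $u$, and call a present edge \emph{lonely} if it
meets no other present edge. Let $\nu$ be the first $i$ with $a_i<1+1/(4r)$ or
$n_i<N/\Delta^2$. Then $n_\nu\geq N/(2\Delta^2)$.

\smallskip
\emph{The average degree falls.} Let $i<\nu$. Selecting a good edge $E$ destroys exactly
$1+\sum_{u\in E}(d(u)-1)$ edges. For a bad edge this expression is at most $r\Delta$. As
$Q_i\geq N/(r\Delta^2)$, a bad edge is selected with probability at most $r/\Delta^2$. By
convexity,
\[
 \Ex_i[Q_i-Q_{i+1}]\geq1+\frac1{Q_i}\sum_ud(u)(d(u)-1)-\frac{r^2}\Delta
 \geq1+r(a_i-1)-\frac{r^2}\Delta\geq1+2(a_i-1).
\]
So $X_i:=rQ_i-n_i=(a_i-1)n_i$ satisfies
$\Ex_iX_{i+1}\leq(1-2r/n_i)X_i\leq(n_{i+1}/n_i)^2X_i$. Thus
$M_i:=NX_i/n_i^2=(a_i-1)N/n_i$, stopped at $\nu$, is a supermartingale with
$M_0\leq\Delta$. Its increments are $O(\Delta^5/N)$, because $|X_{i+1}-X_i|\leq r\Delta$
and $|X_i|\leq\Delta n_i$. If $a_\nu\geq1+1/(4r)$, then $n_\nu<N/\Delta^2$ and
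$M_\nu\geq\Delta^2/(4r)\geq M_0+1$. By Lemma~\ref{lem:azuma}, we therefore have
$a_\nu<1+1/(4r)$, except with probability $\exp(-\Omega(N/\Delta^{10}))$.

Suppose that this holds, and let $L$ be the number of lonely edges at step $\nu$. The sum
$\sum_{u\in E}1/d(u)$ equals $r$ if $E$ is lonely and is at most $r-1/2$ otherwise. Summing
over $E$ gives $n_\nu-Z_\nu\leq(r-\frac12)Q_\nu+L\leq(1-\frac1{4r})n_\nu+L$, and hence
\begin{equation}\label{eq:dichotomy}
 Z_\nu+L\geq\frac N{8r\Delta^2}.
\end{equation}

\smallskip
\emph{Lonely edges come with isolated vertices.} Let $W_i$ be the number of good edges that
have been lonely at some step up to $i$. Note that $W_0=Z_0=0$. Consider a good edge $E$
that is present and not lonely at step $i$, and that would become lonely if some edge $E'$
were selected. Then $E'$ is disjoint from $E$ and meets every other present edge that meets
$E$. In particular, there are at most $\Delta$ possibilities for $E'$.

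Suppose that two distinct vertices of $E$ lie in present edges $E_1\neq E$ and $E_2\neq E$,
respectively. Then one of $(E,E_1)$, $(E,E_1,E_2)$ and $(E,E_1,E',E_2)$ is a cycle, which
is impossible. So $E$ has a vertex of degree one. This vertex becomes isolated if another
edge meeting $E$ is selected, which has probability at least $1/Q_i$. On the other hand,
$E$ becomes lonely with probability at most $\Delta/Q_i$. Different edges $E$ give
different vertices, so $W_i-\Delta Z_i$, stopped at $\nu$, is a supermartingale.

A step destroys at most $\Delta$ edges, so the increments are $O(\Delta^2)$. By
Lemma~\ref{lem:azuma}, $W_\nu\leq\Delta Z_\nu+N/\Delta^3$, except with probability
$\exp(-\Omega(N/\Delta^{10}))$. As $L\leq W_\nu+N/\Delta^4$, this and~\eqref{eq:dichotomy}
give
\[
 (\Delta+1)Z_\nu\geq\frac N{8r\Delta^2}-\frac{2N}{\Delta^3},
\]
and so $Z_\nu\geq N/\Delta^4$. Since $N/\Delta^{10}\geq N^{11/21}$, the two exceptional
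probabilities sum to at most $\exp(-N^{1/2})$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\tau>i^\star$, then
$R(\cH,\cF)\leq N_{i^\star}<n^{\alpha+\gamma}/k!+r\leq n^{\alpha+\gamma}$. Now let $\cF$ be
strictly $k$-balanced, and condition on any outcome of the first $i^\star$ steps with
$\tau>i^\star$. Let $\cK$, $N$ and $\Delta$ be as in Section~\ref{sec:cycles}.
By~\eqref{eq:degree}, all degrees in $\cK$ are $\Theta(n^{(r-1)\gamma})$. Together with
Lemma~\ref{lem:cycles}, which also gives $N\geq n^{1/(r-1)}\geq\Delta^{21}$, this verifies
the assumptions of Lemma~\ref{lem:isolation}. So
$R(\cH,\cF)\geq N/\Delta^4\geq n^{\alpha-4r\gamma}$, except with conditional probability
$\exp(-N^{1/2})$. By Theorem~\ref{thm:first}, the total failure probability is at most
$\exp(-n^{\eta/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pseudorandom}]
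Let $\gamma:=\eps^5$, suppose that $\delta<\gamma^{11}$, and let $\eta:=\delta^2$. Then
$\theta\geq n^{-1/\rho+\gamma}$ and
$n^{-1/2}\leq\zeta\leq n^{\delta-\rho\gamma/2}\leq n^{-\delta}$. Consider a strictly
balanced template with at most $\gamma^{-3}\leq\eps^{-20}$ vertices. If
$\ph\geq\zeta^{-\delta^{2/3}}$, then $|\Phi-\ph|\leq n^{-\eta}\ph$ by~\ref{P2}. Otherwise
$\ph\leq n^{\gamma^7/2}$, and \ref{P3} or~\ref{P4} gives $|\Phi-\ph|\leq n^{\gamma^7}$. So
Theorem~\ref{thm:main} applies. It remains to note that $4r\gamma\leq\eps$ and
$n^{\eta/2}\geq(\log n)^{5/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
For $\cH=K_n^{(k)}$ we have $\theta=1-O(1/n)$, and $\Phi=(1+O(1/n))\ph$ for all templates
of bounded size. Apply Theorem~\ref{thm:main} with a sufficiently small
$\gamma\leq\eps/(4r)$ and $\eta:=\gamma^7$.
\end{proof}

\section{Concluding remarks}

Strict $k$-balancedness is needed only for the lower bound. The deduction of
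Theorem~\ref{thm:pseudorandom} therefore also gives the upper bound for all $k$-balanced
$\cF$, which is~\cite[Theorem~1.4]{JK}. We have not treated the supplementary
results~\cite[Theorems~1.5--1.7]{JK}, which concern sparser initial hypergraphs and the
case $e(\cF)=2$.

The analysis in~\cite{JK} follows the degrees with nearly optimal relative error. We obtain
only a small negative power of $n$, which is all that the exponent of $R(\cH,\cF)$
requires. Our argument does not determine the leading constant; for this, see~\cite{K,O}.

\begin{thebibliography}{99}

\bibitem{A}
K.~Azuma, \emph{Weighted sums of certain dependent random variables}, T\^ohoku Math. J.
\textbf{19} (1967), 357--367.

\bibitem{BB}
P.~Bennett and T.~Bohman, \emph{A natural barrier in random greedy hypergraph matching},
Combin. Probab. Comput. \textbf{28} (2019), 816--825.

\bibitem{BL}
J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation spaces: an introduction}, Springer, 1976.

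\bibitem{BFL}
T.~Bohman, A.~Frieze, and E.~Lubetzky, \emph{Random triangle removal}, Adv. Math.
\textbf{280} (2015), 379--438.

\bibitem{BK}
T.~Bohman and P.~Keevash, \emph{The early evolution of the $H$-free process}, Invent. Math.
\textbf{181} (2010), 291--336.

\bibitem{F}
D.~A. Freedman, \emph{On tail probabilities for martingales}, Ann. Probab. \textbf{3}
(1975), 100--118.

\bibitem{G}
D.~A. Grable, \emph{On random greedy triangle packing}, Electron. J. Combin. \textbf{4}
(1997), Research Paper 11.

\bibitem{JK}
F.~Joos and M.~K\"uhn, \emph{The hypergraph removal process}, arXiv:2412.15039 (2024),
version of August 2025.

\bibitem{JS}
F.~Joos and Z.~Smith, \emph{Fractional clique decompositions in random hypergraphs},
arXiv:2609.29943 (2026).

\bibitem{K}
P.~Keevash, \emph{The terminal leave in random greedy hypergraph matching},
arXiv:2610.20414 (2026).

\bibitem{O}
OpenAI, \emph{The sharp terminal leave in random triangle removal}, preprint (2026),
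\url{https://github.com/openai/math}, result 188.

\bibitem{RT}
V.~R\"odl and L.~Thoma, \emph{Asymptotic packing and the random greedy algorithm}, Random
Structures Algorithms \textbf{8} (1996), 161--177.

\bibitem{S}
J.~Spencer, \emph{Asymptotic packing via a branching process}, Random Structures Algorithms
\textbf{7} (1995), 167--172.

\end{thebibliography}

\end{document}
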